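\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}

\title[Unification of Bohr's contexts]
{Threshold for unification of Bohr's contexts within theory of open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the scheme of indirect measurements, a context in the sense of Bohr consists of the state of a system, the state of an apparatus, and their interaction. Khrennikov, who proposed this formalization, argued that different contexts should not be expected to fit into one joint measurement. We determine when they do, for a large system and generic (Haar-random) interactions. The answer is given by the disturbance of a context, that is, one minus the entanglement fidelity of its L\"uders instrument. Contexts cannot be unified if their disturbances add up to more than one. This bound becomes sharp when either the number of outcomes or the number of contexts grows. For example, if the apparatus starts in a pure state and has a nondegenerate meter with many outcomes, then on a system in a full-rank state three generic contexts can be unified and four cannot. In these regimes the result closes the gap between the compatibility and incompatibility bounds for random observables left open by Bluhm, Lancien and Nechita. We also find the exact threshold for two binary contexts.
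\end{abstract}
\maketitle

keywords: Bohr-contextuality, indirect measurement scheme, joint measurability, disturbance, random observables, free probability

\section{Introduction}

For Bohr, the outcome of a quantum measurement belongs to the whole experimental arrangement \cite{Bohr}. Khrennikov \cite{Khr} expressed this view in Ozawa's scheme of indirect measurements \cite{Oza}. A {\it context} is a triple $C=(\rho,\sigma,U)$, formed by the state of the system $S,$ the state of the apparatus $M,$ and their interaction. He regards incompatibility as a consequence of contextuality, since nothing guarantees that two contexts can be merged into a joint measurement, even when they share $\rho.$ No criterion is given in \cite{Khr}. We are thus led to ask: {\it which contexts can be unified, and is a failure of unification the rule or the exception?}

For given contexts this is the problem of joint measurability \cite{HMZ}. For generic interactions the measured observables are the random POVMs of Heinosaari, Jivulescu and Nechita \cite{HJN}, who applied the noise content and Jordan product criteria to pairs of them. Bluhm, Lancien and Nechita \cite{BLN} treated any number of observables and obtained incompatibility bounds from witnesses. This is the work closest to ours. Its upper and lower bounds do not meet, and the region between them is stated there to be open \cite[Section 6]{BLN}.

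We locate the transition. Consider $g$ contexts with $k$ outcomes each and a pure state of the apparatus. Let $s\geq1$ be the multiplicity of the meter's eigenvalues times $\dim\cH/\operatorname{rank}\rho.$ Each context has an explicit disturbance $D(k,s),$ and the transition is at
$$
g\,D(k,s)=1.
$$
Above this value unification is impossible for all $g$ and $k.$ Below $1-\eps$ it is possible for all but finitely many pairs $(g,k)$ (Theorem \ref{MAIN}). For integer $s$ and large $k$ the answer is exact: {\it $4s-1$ contexts can be unified and $4s$ cannot.}\footnote{For comparison, the noise content criterion requires $s$ of order $g^2.$ It gives nothing at $s=1,$ where the spectra of the effects reach zero.} The main work is the construction of joint measurements up to the threshold. They reproduce the observables exactly, in finite dimension and without added noise.

We first discuss the principle to be quantified (section \ref{PR}). Then we recall the formalism (section \ref{BAS}) and the indirect measurement scheme (section \ref{IND}). Section \ref{RES} states the results and proves the obstruction. Joint measurements are constructed in sections \ref{FINE} and \ref{MANY}, and section \ref{THR} evaluates the thresholds.

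\section{Incompatibility component of Bohr's principle of complementarity}
\label{PR}

In \cite{Khr}, complementarity is split into two principles. According to the first, the system and the apparatus contribute inseparably to each outcome. According to the second, some contexts are incompatible. The second principle only asserts existence. Bohr also indicated a reason for it, namely the uncontrollable interaction between the object and the instrument. Our results support the following quantitative form.

\medskip

{\bf Principle (Total disturbance)} {\it Generic contexts are complementary when the disturbances which they necessarily cause add up to more than one. If there are many contexts or many outcomes, a smaller total disturbance permits their unification.}

\medskip

Genericity cannot be dropped: copies of one context can always be unified, however much they disturb the system. The precise statements are in section \ref{RES}.

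\section{Basics of the formalism}
\label{BAS}

\subsection{Observables and disturbance}
An observable on $\bC^d$ with $k$ outcomes is a POVM, that is, a family of operators $A_x\geq0$ with $\sum_xA_x=1.$ We write $\tr=\Tr/d$ and define the {\it disturbance}
\begin{equation}\label{DIST}
D(A)=1-\sum_x\big(\tr\sqrt{A_x}\big)^2 .
\end{equation}
An instrument for $A$ has Kraus operators $K_{xl}=V_{xl}\sqrt{A_x}$ with $\sum_lV_{xl}^*V_{xl}\leq1.$ By the Cauchy--Schwarz inequality, $\sum_l|\tr K_{xl}|^2\leq(\tr\sqrt{A_x})^2,$ with equality for the L\"uders instrument. So $D(A)$ is the least loss of entanglement fidelity with which $A$ can be measured on the maximally mixed state (see Barnum \cite{Bar}).

Given $g\geq2$ observables $(A_{x|i})_x,$ $i=1,\dots,g,$ put $a_{x|i}=kA_{x|i}.$ Let $\mathbf x=(x_1,\dots,x_g)$ be uniformly distributed in $\{1,\dots,k\}^g.$ The symbol $\E$ denotes the average over $\mathbf x,$ and $\E_i$ the average with $x_i$ held fixed. Neither refers to the randomness of matrices. We abbreviate $a_{x_i|i}$ to $a_i,$ and likewise for other families. Thus $\E a_i=1.$ The observables are {\it compatible} if there are operators $G=G_{\mathbf x}$ such that
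\begin{equation}\label{JM}
G\geq0,\qquad \E_iG=a_i\quad(i=1,\dots,g).
\end{equation}
The joint POVM is then $k^{-g}G_{\mathbf x}.$ We shall often use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{CS}
\|\E XY\|\leq\|\E XX^*\|^{1/2}\max_{\mathbf x}\|Y\|,
\end{equation}
together with its adjoint and its version for $\E_i.$

\subsection{Freeness}
Let $\cB$ be a $C^*$-algebra with a faithful tracial state $\tau,$ generated by unital subalgebras $\cB_i.$ An element $b$ is {\it centered} if $\tau(b)=0.$ A {\it reduced word} is a product of centered letters from the $\cB_i$ in which neighbouring letters come from different subalgebras. The subalgebras are {\it free} if all reduced words are centered \cite{NS}. Assume that they are, and let $\cB$ act on $L^2(\cB,\tau).$ We denote by $\Phi_i$ the trace-preserving conditional expectation onto $\cB_i.$

Let $q_i$ project onto the closed span of the reduced words whose first letter is in $\cB_i,$ and put $p_i=1-q_i.$ The $q_i$ are mutually orthogonal, and
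\begin{align}
p_ibp_i&=\tau(b)p_i &&\text{for } b\in\cB_i,\label{P}\\
q_ibq_i&=\tau(b)q_i &&\text{for } b \text{ in the algebra generated by the }\cB_j,\ j\neq i.\label{Q}
\end{align}
In particular, a centered self-adjoint $u_i\in\cB_i$ decomposes as
\begin{equation}\label{DEC}
u_i=\ell_i+\ell_i^*+q_iu_iq_i,\qquad \ell_i=u_ip_i=q_iu_ip_i,\qquad \|\ell_i\|^2=\tau(u_i^2).
\end{equation}
This gives Voiculescu's inequality \cite{Voi}
\begin{equation}\label{VOI}
\Big\|\sum_iu_i\Big\|\leq\max_i\|u_i\|+2\Big(\sum_i\tau(u_i^2)\Big)^{1/2}.
\end{equation}
Arguments with these projections go back to Powers \cite{Pow}; see also \cite{RX}. The next lemma is a form of the known norm bounds for free sums \cite{AO,Leh}.

\begin{Lemma}\label{UNC}
If $f_i\in\cB_i$ are positive and invertible, then $\tau(f_i^{-1})f_i\geq p_i.$ For $g$ subalgebras, therefore, $\sum_i\tau(f_i^{-1})f_i\geq g-1.$
\end{Lemma}

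\begin{proof}
By \eqref{P}, $\|f_i^{-1/2}p_if_i^{-1/2}\|=\|p_if_i^{-1}p_i\|\leq\tau(f_i^{-1}).$ Multiply by $f_i^{1/2}$ on both sides, and use $\sum_iq_i\leq1.$
\end{proof}

A family of random $d\times d$ matrices {\it converges strongly} to a family in $(\cB,\tau)$ if, almost surely, the normalized trace and the operator norm of every $*$-polynomial in it converge as $d\to\infty.$ The convergence extends to continuous functions of self-adjoint polynomials and to matrix coefficients. We use two known cases. Independent complex Wishart matrices with fixed aspect ratios, together with their blocks, converge strongly, and independent ones become free \cite{Male}. Independent Haar rotations of a fixed decomposition of $\bC^d$ into $k$ subspaces of equal dimension converge strongly to free decompositions \cite{CM}.

We call $g$ observables {\it asymptotically free} if their effects converge strongly and the limits for different $i$ generate free subalgebras $\cB_i.$ The limits are denoted by the same letters as the matrices. The word {\it generically} means: with probability tending to one as $d\to\infty,$ the numbers $g$ and $k$ being fixed.

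\section{Indirect measurement scheme: apparatus with generic interaction}
\label{IND}

An indirect measurement model consists of the apparatus' space $\cK,$ its state $\sigma,$ a unitary operator $U$ on $\cH\otimes\cK,$ and a meter observable on $\cK$ with spectral projections $E(x).$ In a state $\rho'$ of the system, the outcome $x$ has probability
$$
\Tr[(I\otimes E(x))U(\rho'\otimes\sigma)U^*].
$$

Consider contexts $C_i=(\rho,\sigma_i,U_i),$ each with its meter. Let $\cH_\rho$ be the support of $\rho,$ let $d=\dim\cH_\rho,$ and let $P_\rho$ project onto $\cH_\rho.$ We say that the contexts can be {\it unified} if a single model with $g$ commuting meters reproduces the outcome distribution of each $C_i$ in every state supported in $\cH_\rho.$\footnote{These are the states which can occur as subensembles of $\rho.$ A requirement for $\rho$ alone would be empty, since the outcomes could be sampled independently.} The context $C_i$ determines on $\cH_\rho$ the observable
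$$
A_{x|i}=P_\rho\,\Tr_{\cK_i}\big[(I\otimes\sigma_i)U_i^*(I\otimes E_i(x))U_i\big]P_\rho ,
$$
whose disturbance we call the disturbance of $C_i.$ {\it The contexts can be unified if and only if these observables are compatible.} Indeed, the commuting meters of a unifying model define a joint POVM. Conversely, given \eqref{JM}, extend the isometry $\psi\mapsto k^{-g/2}\sum_{\mathbf x}\sqrt{G_{\mathbf x}}\psi\otimes|\mathbf x\rangle$ on $\cH_\rho$ to a unitary interaction, and let the $i$-th meter read $x_i.$

Our ensemble of contexts is the following.
\begin{itemize}
\item The $i$-th meter has $k\geq2$ eigenvalues, each of multiplicity $m_i.$
\item The state $\sigma_i$ has $r_i$ nonzero eigenvalues $\lambda_{i1},\dots,\lambda_{ir_i},$ independent of $k$ and $d.$
\item The interactions $U_i$ are independent and Haar distributed.
\item With $N_i=m_i\dim\cH,$ we have $N_i/d\to s_i<\infty.$ Necessarily $s_i\geq1.$
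\end{itemize}
We assume $ks_i>r_i,$ which is automatic for a pure $\sigma_i.$

Fix $i$ and omit it from the notation. The restriction of $U$ to $\cH_\rho\otimes\operatorname{supp}\sigma$ is a Haar isometry from $\bC^{rd}$ to $\bC^k\otimes\bC^N.$ It is distributed as $\Gamma(\Gamma^*\Gamma)^{-1/2},$ where $\Gamma$ is a standard complex Gaussian matrix. Split $\Gamma$ into $k$ blocks $\Gamma_x$ of size $N\times rd,$ and put $W_x=\Gamma_x^*\Gamma_x/N$ and $\overline W=k^{-1}\sum_xW_x.$ Writing $[\,\cdot\,]_{ll}$ for the diagonal $d\times d$ blocks, we obtain
\begin{equation}\label{WIS}
a_x=\sum_l\lambda_l\big[\overline W^{-1/2}W_x\overline W^{-1/2}\big]_{ll}.
\end{equation}
The limiting spectrum of $\overline W$ lies between the two numbers $(1\pm\sqrt{r/(ks)})^2,$ so it is separated from zero. Hence the $g$ observables are asymptotically free. Moreover, $w_x=\sum_l\lambda_l[W_x]_{ll}$ satisfies
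\begin{equation}\label{APP}
\limsup_{d\to\infty}\|a_x-w_x\|=O(k^{-1/2}),\qquad\text{uniformly in }s\geq1.
\end{equation}

All $gk$ matrices $w_{x|i}$ converge strongly to a free family. The limit law $\mu_i$ of $w_{x|i}$ does not depend on $x$ or $k.$ It is the law of $\sum_l\lambda_{il}y^{(l)},$ where the $y^{(l)}$ are free and have the Marchenko--Pastur law of mean $1$ and variance $1/s_i.$ The latter has no atom at zero because $s_i\geq1.$ Since the sum dominates $\lambda_{i1}y^{(1)},$ neither has $\mu_i.$ For a law $\mu$ of mean one we put
$$
D(\mu)=1-\Big(\int\sqrt y\,d\mu\Big)^2,
$$
and we write $D(s)$ when $\mu$ is the Marchenko--Pastur law above.

For a pure $\sigma,$ formula \eqref{WIS} is the ensemble of \cite{HJN,BLN}, with the parameter $c=1/(ks)$ of \cite{BLN}. The limit of $A_x$ is a projection of trace $1/k$ compressed by a free projection of trace $c$ (see \cite{HJN} and \cite[Lecture 14]{NS}). So the limit of $a_x$ has mean $1,$ variance $\nu=c(k-1),$ and law
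\begin{equation}\label{JAC}
\mu_{k,s}(dy)=\frac{\sqrt{(y_+-y)(y-y_-)}}{2\pi c\,y\,(k-y)}\,dy
\quad\text{on }[y_-,y_+],\qquad y_\pm=(\sqrt{1-c}\pm\sqrt\nu)^2 .
\end{equation}
The limiting disturbance is $D(k,s):=D(\mu_{k,s}).$ By \eqref{APP}, $D(k,s)\to D(s)$ as $k\to\infty,$ uniformly in $s\geq1.$

\section{Bohr's complementarity from the indirect measurement scheme}
\label{RES}

\begin{Theorem}\label{MAIN}
Consider $g$ contexts from section \ref{IND} with pure states $\sigma_i$ and a common value $s_i=s\geq1.$
\begin{enumerate}
\item[(i)] If $gD(k,s)>1,$ then generically they cannot be unified.
\item[(ii)] For every $\eps>0$ there is $n_0$ such that, if $gk\geq n_0$ and $gD(k,s)\leq1-\eps,$ then generically they can be unified.
\item[(iii)] If $s$ is an integer and $k\geq k_0(s),$ then generically they can be unified for $g\leq4s-1$ and cannot be unified for $g\geq4s.$
\item[(iv)] As $g\to\infty,$ the transition takes place at $s=(1+o(1))\frac{k-1}{4k}\,g,$ uniformly in $k.$ Equivalently, $c=\frac{4+o(1)}{(k-1)g}.$
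\end{enumerate}
\end{Theorem}

This theorem is derived in section \ref{THR} from three more general ones. The first applies to all asymptotically free observables.

\begin{Theorem}[Obstruction]\label{OBS}
Let $g$ observables be asymptotically free, with limiting disturbances $D_i.$ If $\sum_iD_i>1,$ then they are generically incompatible.
\end{Theorem}

\begin{proof}
Fix $\eps>0$ and put $f_{x|i}=(a_{x|i}+\eps)^{-1/2}.$ By Lemma \ref{UNC} and strong convergence, for large $d$ and all $\mathbf x,$
$$
\sum_i\tr(f_i^{-1})f_i\geq g-1-\eps .
$$
Suppose that $G$ satisfies \eqref{JM}. Multiply by $G,$ take the trace and average. Since $\E G=1$ and $f_ia_i\leq\sqrt{a_i+\eps},$ we get
$$
g-1-\eps\leq\sum_i\E\,\tr(f_i^{-1})\tr(f_ia_i)\leq\sum_i\E\big(\tr\sqrt{a_i+\eps}\big)^2 .
$$
As $d\to\infty$ and then $\eps\to0,$ the right side tends to $g-\sum_iD_i<g-1.$ So for a small fixed $\eps$ the inequality fails for all large $d.$
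\end{proof}

The witness used here is a nonlinear function of the effects. To leading order in large $g,$ it gives the same bound as the linear witnesses $\sum_ia_i$ of the kind used in \cite{BLN}; see also \cite{Yin}. The next two theorems show that the obstruction is sharp.

\begin{Theorem}[Many outcomes]\label{TFINE}
Consider $g$ contexts from section \ref{IND}. They may have different values $s_i$ and different, possibly mixed, states $\sigma_i.$ For all sufficiently large $k,$ they can generically be unified if $\sum_iD(\mu_i)<1,$ and generically cannot be unified if $\sum_iD(\mu_i)>1.$
\end{Theorem}

\begin{Theorem}[Many contexts]\label{TMANY}
For all $C,\eps>0$ there is $g_0$ such that the following holds for $g\geq g_0$ and every $k.$ Let $g$ asymptotically free observables have limits
$$
a_{x|i}=1+\frac t{\sqrt g}\,z_{x|i},\qquad t>0,\quad\tau(z_{x|i})=0,\quad\tau(z_{x|i}^2)=1,\quad\|z_{x|i}\|\leq C.
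$$
Then they are generically compatible if $t\leq2-\eps,$ and generically incompatible if $t\geq2+\eps.$
\end{Theorem}

\begin{Corollary}\label{PVM}
Let $(\Pi_{x|i})_x$ be $g$ independent Haar-random projective measurements with $k$ outcomes of equal rank. For fixed $k$ and $g\to\infty,$ the noisy observables $v\Pi_{x|i}+(1-v)/k$ pass from generic compatibility to generic incompatibility at
$$
v=\frac{2+o(1)}{\sqrt{(k-1)g}}.
$$
\end{Corollary}

\begin{proof}
Apply Theorem \ref{TMANY} with $z_{x|i}=(k\Pi_{x|i}-1)/\sqrt{k-1}$ and $t=v\sqrt{(k-1)g}.$
\end{proof}

For $k=2,$ the order $g^{-1/2}$ was established in \cite{BLN}, with compatibility supplied by the universal bound $v\leq g^{-1/2}$ of \cite{BN}. The corollary shows that the true threshold is asymptotically twice this bound.

\section{Unification of contexts with many outcomes}
\label{FINE}

We look for a joint measurement $G=\xi\xi^*$ in which $\xi$ has each $\sqrt{a_i}$ as a left factor, $\xi=\sqrt{a_i}\,\eta_i.$ If $\E_i\eta_i\eta_i^*$ is close to $1,$ the marginals are nearly right. We first construct such an operator and then remove the error.

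\subsection{A common Kraus operator}
The matrix $T$ below is a non-backtracking operator, a familiar tool for free sums; see, e.g., \cite{BC}.

\begin{Lemma}\label{NB}
Let $\cB_1,\dots,\cB_g$ be free, and let $u_i\in\cB_i$ be centered and self-adjoint. Put $v_i=\tau(u_i^2)$ and $\delta_i=v_i/(1+v_i),$ and assume $\delta=\sum_i\delta_i<1.$ Define $T\in M_g(\cB)$ by $T_{ij}=u_j$ for $j\neq i$ and $T_{ii}=0.$ Then the spectral radius of $T$ is at most $\sqrt\delta.$ The elements $\zeta_i=\sum_j[(1-T)^{-1}]_{ij}$ satisfy
\begin{equation}\label{FAC}
(1+u_i)\zeta_i=\zeta:=1+\sum_ju_j\zeta_j\qquad\text{for all }i,
\end{equation}
as well as $\Phi_i(\zeta_i)=1$ and $\Phi_i(\zeta_i\zeta_i^*)=(1-\delta_i)/(1-\delta).$
\end{Lemma}

\begin{proof}
Let $J$ be the scalar matrix with zeros on the diagonal and ones elsewhere. Put $L=\operatorname{diag}(\ell_i)$ and $\Delta=\operatorname{diag}(q_iu_iq_i).$ By \eqref{DEC}, $T=JL^*+J\Delta+JL.$ Orthogonality of the $q_i$ gives $L^*JL=L^*J\Delta=\Delta JL=\Delta J\Delta=0.$ Thus $(J\Delta)^2=0$ and, for $\omega\in\bC,$
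$$
1-\omega T=(1-\omega JL^*)(1-\omega J\Delta)(1-\omega JL).
$$
Since $JL^*=(LJ)^*$ has the same spectral radius as $JL,$ it suffices to bound the latter. Equip $L^2(\cB,\tau)^g$ with the equivalent norm $|\psi|^2=\max_j(1+v_j)\|\psi_j\|^2.$ The ranges of the $\ell_j$ are orthogonal, so
$$
\|(JL\psi)_i\|^2\leq\sum_{j\neq i}v_j\|\psi_j\|^2\leq(\delta-\delta_i)|\psi|^2\leq\delta(1-\delta_i)|\psi|^2 .
$$
As $(1+v_i)(1-\delta_i)=1,$ this means $|JL\psi|\leq\sqrt\delta\,|\psi|.$

By definition $\zeta_i=1+\sum_{j\neq i}u_j\zeta_j,$ which gives \eqref{FAC}. The Neumann series expresses $\zeta_i-1$ as a sum of reduced words not starting in $\cB_i.$ Hence $\Phi_i(\zeta_i)=1,$ and the vector $\zeta_i$ lies in the range of $p_i.$ By \eqref{P},
$$
\tau(b\zeta_i\zeta_i^*)=\tau(\zeta_i^*b\zeta_i)=\tau(b)\|\zeta_i\|_2^2\qquad(b\in\cB_i).
$$
So $\Phi_i(\zeta_i\zeta_i^*)=\|\zeta_i\|_2^2$ and $\|\zeta\|_2^2=(1+v_i)\|\zeta_i\|_2^2.$ Finally, $u_j\zeta_j$ lies in the range of $q_j,$ whence
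$$
\|\zeta\|_2^2=1+\sum_jv_j\|\zeta_j\|_2^2=1+\delta\|\zeta\|_2^2 .
$$
This determines $\|\zeta\|_2^2=1/(1-\delta)$ and proves the last formula.
\end{proof}

For the contexts of Theorem \ref{TFINE}, write $X\approx Y$ if, almost surely,
$$
\lim_{k\to\infty}\limsup_{d\to\infty}\max_{\mathbf x}\|X-Y\|=0.
$$
The word ``eventually'' will mean for all large $k$ and then all large $d.$ By \eqref{APP}, the spectra of all $a_{x|i}$ eventually lie in a fixed interval $[0,R],$ and $f(a_i)\approx f(w_i)$ for every continuous $f.$

\begin{Lemma}\label{KR}
Let $f_i\geq0$ be continuous functions on $[0,\infty)$ with $\int f_i\,d\mu_i=1.$ Put $\delta_i=1-(\int\sqrt{f_i}\,d\mu_i)^2$ and assume $\delta=\sum_i\delta_i<1.$ Let $K_i=\sqrt{f_i(a_i)}.$ Then eventually there are matrices $\xi,\eta_1,\dots,\eta_g,$ depending on $\mathbf x,$ such that $K_i\eta_i=\xi$ exactly, and
$$
\E_i\eta_i\eta_i^*\approx1,\qquad \E_i\eta_i\approx\sqrt{\frac{1-\delta}{1-\delta_i}},\qquad \E K_i^2\approx1,\qquad\E K_i\approx\sqrt{1-\delta_i}.
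$$
\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_g$ be free with laws $\mu_i,$ and let $\cB_i$ be generated by $y_i.$ Denote by $y_{x|i}$ the limit of $w_{x|i}.$ These $gk$ elements are free. For every $\mathbf x,$ substitution of $y_{x_j|j}$ for $y_j$ defines an isometric embedding $\pi_{\mathbf x}$ of $\cB.$ We claim that
\begin{equation}\label{LLN}
\|\E_i\pi_{\mathbf x}(Q)-\pi_{\mathbf x}(\Phi_iQ)\|=O_Q(k^{-1/2})
\end{equation}
for every polynomial $Q$ in elements of the $\cB_j.$

The difference $Q-\Phi_iQ$ is a finite sum of reduced words containing a letter outside $\cB_i.$ An initial or final letter from $\cB_i$ can be taken out of $\E_i.$ So consider a reduced word $\beta$ which starts in $\cB_j$ and ends in $\cB_l,$ with $j,l\neq i.$ Let $q$ and $q'$ be the projections of section \ref{BAS} attached to $y_{x_j|j}$ and $y_{x_l|l}$ in the family of all $gk$ free elements. The range of $\pi_{\mathbf x}(\beta)(1-q')$ lies in that of $q.$ Hence
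$$
\pi_{\mathbf x}(\beta)=q\,\pi_{\mathbf x}(\beta)+(1-q)\pi_{\mathbf x}(\beta)q' .
$$
By orthogonality, $\E_iq\leq1/k$ and $\E_iq'\leq1/k.$ Now \eqref{CS} gives $\|\E_i\pi_{\mathbf x}(\beta)\|\leq2\|\beta\|/\sqrt k,$ which proves \eqref{LLN}. Strong convergence and \eqref{LLN} already give the assertions about $K_i.$

Apply Lemma \ref{NB} to $u_i=\sqrt{f_i(y_i)/(1-\delta_i)}-1.$ This element is centered and $\tau(u_i^2)=\delta_i/(1-\delta_i),$ so the two meanings of $\delta_i$ agree. Choose $n$ with $\|T^n\|<1/2.$ Let $T_{\mathbf x}$ be the matrix obtained by substituting $a_i$ for $y_i.$ By strong convergence and \eqref{APP}, eventually $\|T_{\mathbf x}^n\|<1/2$ and $\|T_{\mathbf x}\|\leq\|T\|+1$ for all $\mathbf x.$ Thus the Neumann series for $(1-T_{\mathbf x})^{-1}$ converges uniformly in $k,d,\mathbf x.$ It defines matrices $\zeta_i,\zeta$ for which the algebraic identity \eqref{FAC} holds exactly. Put
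$$
\xi=\sqrt{1-\delta}\;\zeta,\qquad\eta_i=\sqrt{\frac{1-\delta}{1-\delta_i}}\;\zeta_i .
$$
Then $K_i\eta_i=\xi.$ To find the averages of $\eta_i$ and $\eta_i\eta_i^*,$ truncate the series at a fixed length, at the cost of a uniformly small error. In the resulting polynomials replace $a$ by $w,$ let $d\to\infty,$ and apply \eqref{LLN} as $k\to\infty.$ Then let the length grow. The limits are the conditional expectations computed in Lemma \ref{NB}.
\end{proof}

\subsection{Exact marginals}
For $s=1$ and a pure $\sigma$ the effects are not bounded away from zero. An error of small norm therefore cannot simply be absorbed as noise. We use the following deterministic lemma.

\begin{Lemma}\label{COR}
Let $\alpha=1/(200g^2).$ Suppose that $K_i=K_{x_i|i}$ are Hermitian matrices, that $K_i\eta_i=\xi$ for all $i$ and $\mathbf x,$ and that
$$
\|\E(K_i-1)^2\|\leq\alpha^2,\qquad\|\E_i(\eta_i-1)(\eta_i-1)^*\|\leq\alpha^2 .
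$$
Let $H_{x|i}$ be Hermitian matrices such that $\|H_{x|i}-1\|\leq1/(20g)$ and $\E K_iH_iK_i$ does not depend on $i.$ Then there is $G\geq0$ with $\E_iG=K_iH_iK_i$ for all $i.$
\end{Lemma}

\begin{proof}
Let $\mathcal V$ be the real vector space of Hermitian families $F=(F_{x|i})$ for which $\overline F:=\E K_iF_iK_i$ does not depend on $i.$ Equip it with the norm $\|F\|=\max\|F_{x|i}\|.$ Define
$$
Y(F)=\sum_jF_j-(g-1)\overline F,\qquad(\Lambda F)_i=\E_i\,\eta_iY(F)\eta_i^* .
$$
Then $K_i(\Lambda F)_iK_i=\E_i\,\xi Y(F)\xi^*,$ so $\Lambda$ maps $\mathcal V$ into itself.

Write $K_i=1+(K_i-1)$ and $\eta_i=1+(\eta_i-1),$ and apply \eqref{CS}. This gives
$$
\|\overline F-\E F_j\|\leq3\alpha\|F\|,\qquad\|(\Lambda F)_i-\E_iY(F)\|\leq3\alpha\max_{\mathbf x}\|Y(F)\|\leq9g\alpha\|F\| .
$$
Since $\E_iY(F)=F_i+\sum_{j\neq i}(\E F_j-\overline F),$ we get $\|\Lambda-\mathrm{id}\|\leq12g\alpha=0.06/g.$ So $\Lambda$ is invertible on $\mathcal V.$ For $F=\Lambda^{-1}H$ we have $\|F\|\leq1.1$ and
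$$
\|F_j-1\|\leq\frac{0.066}g+\frac{0.05}g\leq\frac1{8g},\qquad\|\overline F-1\|\leq\frac1{8g}+3.3\alpha\leq\frac1{4g}.
$$
Hence $Y(F)\geq1-\frac18-\frac14>0,$ and $G=\xi Y(F)\xi^*$ has the required marginals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFINE}]
By \eqref{APP}, the limiting disturbances tend to $D(\mu_i)$ as $k\to\infty.$ So the negative part follows from Theorem \ref{OBS}. Assume $\sum_iD(\mu_i)<1.$ We split each effect into a main part and a small reserve which will absorb the error.

For $\kappa>0$ put $b_i(y)=\min(y,\kappa)/\int\min(y',\kappa)\,d\mu_i(y').$ Since $\mu_i$ has no atom at zero, $\int\sqrt{b_i}\,d\mu_i\to1$ as $\kappa\to0.$ Fix $\kappa$ so small that the number $\delta$ of Lemma \ref{KR} for the functions $b_i$ satisfies $2\delta<\alpha^2.$ That lemma provides $K_i=\sqrt{b_i(a_i)},$ $\eta_i$ and $\xi$ with
$$
\E(K_i-1)^2\approx2-2\sqrt{1-\delta_i},\qquad\E_i(\eta_i-1)(\eta_i-1)^*\approx2-2\sqrt{\frac{1-\delta}{1-\delta_i}} .
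$$
Both numbers are at most $2\delta.$ So $K_i,\eta_i,\xi$ eventually satisfy the hypotheses of Lemma \ref{COR}.

Next fix $\theta>0$ so small that the functions $f_i(y)=(y-\theta b_i(y))/(1-\theta)$ are nonnegative and satisfy the hypothesis of Lemma \ref{KR}. This is possible because $b_i(y)/y$ is bounded and $\sum_iD(\mu_i)<1.$ Lemma \ref{KR} gives $G'=\xi'\xi'^*$ with
$$
\E_iG'=\sqrt{f_i(a_i)}\,(1-e_i)\sqrt{f_i(a_i)},\qquad e_i\approx0 .
$$
On $[0,R]$ we can write $\sqrt{f_i}=\sqrt{b_i}\,\varphi_i$ with $\varphi_i$ bounded. Therefore
$$
a_i-(1-\theta)\E_iG'=\theta K_iH_iK_i,\qquad H_i=1+\frac{1-\theta}\theta\,\varphi_i(a_i)e_i\varphi_i(a_i)\approx1 .
$$
The average of the left side is $1-(1-\theta)\E G',$ which does not depend on $i.$ So Lemma \ref{COR} eventually gives $G''\geq0$ with $\E_iG''=K_iH_iK_i.$ Then $(1-\theta)G'+\theta G''$ satisfies \eqref{JM}.
\end{proof}

\section{Unification of many contexts}
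\label{MANY}

Here the joint measurement is a high power of the shifted sum of the effects, followed by a correction. Joint measurements built from powers of such sums appear in \cite{DFK}. Freeness allows us to compute the marginals for every fixed power.

In the setting of Theorem \ref{TMANY} we have $\E z_i=0.$ In the limit algebra put
$$
Z=g^{-1/2}\sum_jz_j,\qquad Z_i=Z-g^{-1/2}z_i .
$$
By \eqref{VOI}, both have norm at most $2+C.$ Let $\gamma_n$ be the moments of the semicircle law on $[-2,2].$ They satisfy $\gamma_{n+1}=\sum_{j+l=n-1}\gamma_j\gamma_l.$ In this section $o(1)$ denotes an operator whose norm tends to zero as $g\to\infty,$ uniformly in $k,i,\mathbf x$ and the observables, for fixed $C$ and fixed degree.

\begin{Lemma}\label{SD}
For every $n\geq0,$
$$
{\rm(a)}\quad\E Z^n=\gamma_n+o(1),\qquad\qquad{\rm(b)}\quad\E_iZ^n=\E Z_i^n+g^{-1/2}\big(\gamma_{n+1}z_i+o(1)\big).
$$
\end{Lemma}

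\begin{proof}
Fix $j,l$ and put $X=Z_i^j-\tau(Z_i^j)$ and $Y=Z_i^l-\tau(Z_i^l).$ We first show that
\begin{equation}\label{XZY}
\E_i\,Xz_iY=o(1).
\end{equation}
A prime will denote evaluation at an independent copy $\mathbf x'$ of $\mathbf x.$ Free cumulants are additive over free summands \cite{NS}. So the joint cumulants of $(Z_i,Z_i')$ of order at least three are $O(g^{-1/2}),$ and the mixed cumulant of order two is $\chi=g^{-1}\sum_{h\neq i}\tau(z_hz_h').$ The summands of $\chi$ are independent, have mean zero and are bounded by one. Hence the mean of $\chi^2$ is at most $1/g.$ The moment--cumulant formula gives
$$
\tau(Z_i^j)=\gamma_j+O(g^{-1/2}),\qquad|\tau(XX')|=O(|\chi|+g^{-1/2}),
$$
because only partitions with a mixed block contribute to $\tau(XX').$

The norm of $\E Xq_iX$ equals that of the operator matrix $(k^{-g}q_iXX'q_i)_{\mathbf x,\mathbf x'}.$ By \eqref{Q}, this is the norm of the scalar matrix $(k^{-g}\tau(XX')).$ It is bounded by the Hilbert--Schmidt norm, which is $O(g^{-1/2}).$ The same holds for $Y.$ By \eqref{P}, $p_iz_i=p_iz_iq_i,$ so
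$$
Xz_iY=(Xq_i)z_iY+Xp_iz_i(q_iY).
$$
Now \eqref{CS} yields \eqref{XZY}.

We prove (a) and (b) by induction; (a) is trivial for $n=0.$ Assume (a) for all exponents up to $n.$ Since $\|Z-Z_i\|=O(g^{-1/2}),$ for $j,l\leq n$ we have $\E X=o(1)$ and $\E Y=o(1).$ Together with \eqref{XZY}, this gives $\E_iZ_i^jz_iZ_i^l=\gamma_j\gamma_lz_i+o(1).$ Applying $\E_i$ to
$$
Z^n=Z_i^n+g^{-1/2}\sum_{j+l=n-1}Z_i^jz_iZ_i^l+O(g^{-1})
$$
proves (b) for $n.$ Then, as $\E z_i=0,$
$$
\E Z^{n+1}=g^{-1/2}\sum_i\E\big(z_i\,\E_iZ^n\big)=\gamma_{n+1}\,g^{-1}\sum_i\E z_i^2+o(1).
$$
The elements $\E z_i^2-1$ are free, centered and uniformly bounded. By \eqref{VOI}, $g^{-1}\sum_i\E z_i^2=1+o(1).$ This proves (a) for $n+1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMANY}]
For a positive element $a$ with $\tau(a)=1,$ the number $1-\tau(\sqrt a)^2$ is the variance of $\sqrt a.$ From $(y-y')^2\leq4\max(y,y')(\sqrt y-\sqrt{y'})^2$ we obtain
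\begin{equation}\label{VAR}
\tau\big((a-1)^2\big)\leq4\|a\|\big(1-\tau(\sqrt a)^2\big).
\end{equation}
Thus $\sum_iD_i\geq t^2/(4+4tCg^{-1/2}).$ The right side increases with $t$ and exceeds $1$ for $t\geq2+\eps$ and large $g.$ Theorem \ref{OBS} gives the negative part.

Let $t\leq2-\eps.$ Take $P(y)={\rm const}\cdot(2+y)^{2n},$ normalized to have integral $1$ under the semicircle law. The integral $\theta$ of $yP(y)$ tends to $2$ as $n\to\infty.$ Fix $n$ with $\theta>2-\eps/2.$ By Lemma \ref{SD}(a), $\Omega:=\E P(Z)=1+o(1).$ Subtracting from Lemma \ref{SD}(b) its average, we find
$$
\E_iP(Z)=\Omega+g^{-1/2}\big(\theta z_i+o(1)\big).
$$
Hence $G'=\Omega^{-1/2}P(Z)\Omega^{-1/2}\geq0$ satisfies
$$
\E_iG'=1+g^{-1/2}(\theta z_i+e_i),\qquad\E e_i=0,\qquad e_i=o(1).
$$
Define $z_i,G',e_i$ by the same formulas for the $d\times d$ matrices. By strong convergence, for large $d$ the norms of the $e_i$ exceed their limits by at most $1/g.$

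Put $\lambda=t/\theta\leq1-\eps/4$ and $h_i=-\lambda e_i/((1-\lambda)\sqrt g).$ If $g\geq g_0(C,\eps)$ and $d$ is large, then $\sum_i\|h_i\|^2\leq3/4$ for all $\mathbf x.$ Consequently,
$$
G''=1+\sum_ih_i+\sum_{i\neq j}h_ih_j=\Big(\frac12+\sum_ih_i\Big)^2+\frac34-\sum_ih_i^2\geq0 .
$$
Since $\E h_j=0,$ we have $\E_iG''=1+h_i.$ Therefore $\lambda G'+(1-\lambda)G''$ satisfies \eqref{JM}.
\end{proof}

\section{The number of contexts which can be unified}
\label{THR}

\begin{Lemma}\label{DS}
The function $D(s)$ is continuous and decreasing on $[1,\infty).$ Moreover,
$$
D(1)=1-\frac{64}{9\pi^2},\qquad\frac1{4s}<D(s)<\frac1{4s-1}.
$$
\end{Lemma}

\begin{proof}
Put $u=1/s.$ The substitution $y=|1+\sqrt u\,e^{i\phi}|^2$ in the Marchenko--Pastur integral gives
$$
\int\sqrt y\,d\mu=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos2\phi}{|1+\sqrt u\,e^{i\phi}|}\,d\phi=1+\sum_{n\geq1}(\beta_n^2-\beta_{n-1}\beta_{n+1})u^n,
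$$
where $\beta_n=4^{-n}\binom{2n}n.$ The ratio $\beta_{n+1}/\beta_n$ increases, so all coefficients of the last sum are negative. The first two are $-1/8$ and $-1/64.$ At $u=1$ the integral equals $8/(3\pi).$ Hence the integral is $1-e,$ where $e$ increases with $u$ and
$$
e=\frac u8+u^2h(u),\qquad\frac1{64}\leq h(u)\leq\frac78-\frac8{3\pi}<\frac1{32}.
$$
For $D(s)=2e-e^2$ we obtain
$$
\frac u4<\frac u4+\frac{u^2}{32}-\Big(\frac{5u}{32}\Big)^2\leq D(s)<\frac u4+\frac{u^2}{16}<\frac u{4-u}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Part (i) is a case of Theorem \ref{OBS}. Part (iii) follows from Lemma \ref{DS} and Theorem \ref{TFINE}, applied to $g=4s-1$ and $g=4s,$ since unifiability passes to subfamilies. As $c\leq\nu\leq1,$ formula \eqref{JAC} gives $\|a_x-1\|\leq3\sqrt\nu$ in the limit. So Theorem \ref{TMANY} applies with $C=3$ and $t^2=g\nu.$ This proves (iv).

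For (ii), assume $gD(k,s)\leq1-\eps.$ Since $\|a_x\|\leq4,$ inequality \eqref{VAR} gives $\nu\leq16/g.$ Hence $\|a_x\|\leq1+12/\sqrt g.$ A second application of \eqref{VAR} gives
$$
t^2\leq4(1+12/\sqrt g)(1-\eps)\leq(2-\eps/2)^2
$$
for large $g.$ So Theorem \ref{TMANY} settles all $g\geq g_1(\eps),$ for every $k.$

It remains to treat each $g<g_1(\eps)$ for large $k.$ Let $s_0$ be the least $s\geq1$ with $gD(s)\leq1-\eps/2.$ For large $k,$ the uniform convergence $D(k,s)\to D(s)$ shows that our assumption forces $s\geq s_0.$ Theorem \ref{TFINE} gives generic compatibility at $s_0$ for all large $k.$ Its proof uses only \eqref{WIS}, so it holds for any sequence of dimensions with $N/d\to s_0.$ For $s>s_0,$ the ensemble is the compression to a fixed $d$-dimensional subspace of the ensemble with the same $N$ and dimension $\lfloor N/s_0\rfloor.$ Compression preserves \eqref{JM}, which completes the proof.
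\end{proof}

Some exceptional pairs $(g,k)$ must be allowed in Theorem \ref{MAIN}(ii). For $k=2$ and $s=1,$ the law \eqref{JAC} is the arcsine law and $2D(2,1)=2-16/\pi^2<1.$ Nevertheless two such contexts are complementary, as the following exact threshold shows.

\begin{Proposition}\label{TWO}
Let $g=k=2$ in Theorem \ref{MAIN}. Generically, the contexts can be unified if $s>1+1/\sqrt2$ and cannot be unified if $s<1+1/\sqrt2.$
\end{Proposition}

\begin{proof}
Put $X_i=A_{1|i}-A_{2|i}.$ Wolf, Perez-Garcia and Fernandez \cite{WPF} proved that two binary observables are compatible if and only if they cannot violate the CHSH inequality. This means that
$$
\|X_1\otimes(B_1+B_2)+X_2\otimes(B_1-B_2)\|\leq2
$$
for all Hermitian contractions $B_1,B_2.$ By convexity we may take $B_j^2=1,$ and by Jordan's lemma we may take them to be $2\times2$ matrices. In terms of the Pauli matrices $\varsigma_1,\varsigma_3,$ the criterion becomes
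$$
\max_{\alpha_1^2+\alpha_2^2=1}\|\alpha_1X_1\otimes\varsigma_3+\alpha_2X_2\otimes\varsigma_1\|\leq1 .
$$
These norms converge as $d\to\infty,$ uniformly in $\alpha_1,\alpha_2$ by equicontinuity.

In the limit, $X_1$ and $X_2$ are free and have symmetric laws. A centered polynomial in $X_1\otimes\varsigma_3$ has the form $f(X_1)\otimes1+h(X_1)\otimes\varsigma_3$ with $f(X_1)$ and $h(X_1)$ centered, and similarly for $X_2\otimes\varsigma_1.$ So the two tensor products are free and have the same laws as $X_1,X_2.$ The limiting norm is therefore $\|\alpha_1X_1+\alpha_2X_2\|.$

By \cite[Lecture 14]{NS} we can realize $X_j=PR_jP$ in the algebra compressed by $P.$ Here $R_1,R_2$ are centered self-adjoint unitaries, $P$ is a projection of trace $c=1/(2s),$ and the three are free. Let $q_1,q_2,q_3$ be the corresponding projections. For $\omega>0$ put $\kappa_j=(1+\sqrt{1+4\alpha_j^2\omega^2})/(2\omega).$ Then $\tau((\kappa_j\mp\alpha_jR_j)^{-1})=\omega,$ and Lemma \ref{UNC} gives
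$$
\pm\alpha_jR_j\leq\frac{\sqrt{1+4\alpha_j^2\omega^2}-1}{2\omega}+\frac{q_j}\omega .
$$
Add these inequalities and compress by $P.$ We have $q_1+q_2\leq p_3,$ and $Pp_3P\leq cP$ by \eqref{P}. Concavity of the square root then gives
$$
\|\alpha_1X_1+\alpha_2X_2\|\leq\inf_{\omega>0}\frac{\sqrt{1+2\omega^2}-1+c}\omega=\sqrt{4c-2c^2}.
$$
Equality holds for $\alpha_1=\alpha_2.$ Indeed, the law of $(X_1+X_2)/c$ is the free convolution power of order $2/c$ of the symmetric Bernoulli law. This is the Kesten--McKay law with edges $\pm2\sqrt{2/c-1}.$ Finally, for $c\leq1/2$ the inequality $4c-2c^2<1$ is equivalent to $c<1-1/\sqrt2,$ that is, to $s>1+1/\sqrt2,$ and likewise for the reverse inequality.
\end{proof}

\section{Concluding remarks}

The formalization of \cite{Khr} leads to a quantitative law of complementarity in which the whole triple $(\rho,\sigma,U)$ takes part. Generic interactions make different contexts free. The rank of $\rho,$ the spectrum of $\sigma$ and the meter fix their disturbances. The sum of the disturbances then decides whether the contexts can be unified.

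The expectation that two contexts usually resist unification is confirmed for binary meters with small $s,$ but it fails for meters with many outcomes. For a full-rank $\rho,$ a pure $\sigma$ and a nondegenerate meter with many outcomes, the disturbance is close to $0.28.$ Among four generic contexts of this kind, every three can be unified while the four together cannot.

The results have several limits. The dimension of the system tends to infinity first, and we have not estimated the constants $n_0$ and $k_0.$ Unification concerns the statistics of outcomes and not the states after the measurement. The ensemble of \cite{HJN,BLN} also makes sense for $s<1,$ which does not arise from the scheme of section \ref{IND}. Theorem \ref{OBS} applies there, but our correction of the marginals does not, because the effects have kernels. Finally, the exact threshold for small $g$ and $k,$ other than $g=k=2,$ remains open.

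\begin{thebibliography}{99}

\bibitem{AO} C. A. Akemann and P. A. Ostrand, Computing norms in group $C^*$-algebras. Amer. J. Math. 98 (1976), 1015--1047.

\bibitem{Bar} H. Barnum, Information-disturbance tradeoff in quantum measurement on the uniform ensemble and on the mutually unbiased bases. arXiv:quant-ph/0205155.

\bibitem{BLN} A. Bluhm, C. Lancien and I. Nechita, Random measurements are almost maximally incompatible. arXiv:2507.20600.

\bibitem{BN} A. Bluhm and I. Nechita, Joint measurability of quantum effects and the matrix diamond. J. Math. Phys. 59 (2018), 112202.

\bibitem{Bohr} N. Bohr, The Philosophical Writings of Niels Bohr, vol. 2. Ox Bow Press, 1987.

\bibitem{BC} C. Bordenave and B. Collins, Eigenvalues of random lifts and polynomials of random permutation matrices. Ann. of Math. 190 (2019), 811--875.

\bibitem{CM} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices. Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

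\bibitem{DFK} S. Designolle, M. Farkas and J. Kaniewski, Incompatibility robustness of quantum measurements: a unified framework. New J. Phys. 21 (2019), 113053.

\bibitem{HJN} T. Heinosaari, M. A. Jivulescu and I. Nechita, Random positive operator valued measures. J. Math. Phys. 61 (2020), 042202.

\bibitem{HMZ} T. Heinosaari, T. Miyadera and M. Ziman, An invitation to quantum incompatibility. J. Phys. A 49 (2016), 123001.

\bibitem{Khr} A. Khrennikov, Formalization of Bohr's contextuality within theory of open quantum systems. arXiv:2102.09184.

\bibitem{Leh} F. Lehner, On the computation of spectra in free probability. J. Funct. Anal. 183 (2001), 451--471.

\bibitem{Male} C. Male, The norm of polynomials in large random and deterministic matrices. Probab. Theory Related Fields 154 (2012), 477--532.

\bibitem{NS} A. Nica and R. Speicher, Lectures on the Combinatorics of Free Probability. Cambridge University Press, 2006.

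\bibitem{Oza} M. Ozawa, Quantum measuring processes of continuous observables. J. Math. Phys. 25 (1984), 79--87.

\bibitem{Pow} R. T. Powers, Simplicity of the $C^*$-algebra associated with the free group on two generators. Duke Math. J. 42 (1975), 151--156.

\bibitem{RX} \'E. Ricard and Q. Xu, Khintchine type inequalities for reduced free products and applications. J. Reine Angew. Math. 599 (2006), 27--59.

\bibitem{Voi} D. Voiculescu, Addition of certain non-commuting random variables. J. Funct. Anal. 66 (1986), 323--346.

\bibitem{WPF} M. M. Wolf, D. Perez-Garcia and C. Fernandez, Measurements incompatible in quantum theory cannot be measured jointly in any other no-signaling theory. Phys. Rev. Lett. 103 (2009), 230402.

\bibitem{Yin} Z. Yin, A. W. Harrow, M. Horodecki, M. Marciniak and A. Rutkowski, Random and free observables saturate the Tsirelson bound for CHSH inequality. arXiv:1512.00223.

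\end{thebibliography}

\end{document}
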